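\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\shP}{\#\mathrm P}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\PM}{\operatorname{pm}}
\newcommand{\RTEVAL}{\operatorname{RT\text{-}EVAL}}
\newcommand{\TVEVAL}{\operatorname{TV\text{-}EVAL}}

\title[A short proof of the dichotomy for quantum invariants]
{A Short Proof of the Complexity Dichotomy for Quantum Invariants of
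3-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galindo showed that exact evaluation of the Reshetikhin--Turaev invariant of a
fixed modular category takes polynomial time if the category is pointed and is
\(\shP\)-hard if it is not. He obtained the same alternative for Turaev--Viro
invariants, with the Drinfeld center deciding between the two cases. We give a
shorter proof of both theorems. Hardness is deduced directly from the counting
of perfect matchings, by one polynomial interpolation and the orthogonality of
the \(S\)-matrix. No dichotomy theorem for graph homomorphisms is used, and the
anomaly plays no role. For the polynomial-time Turaev--Viro case, a brief
homological argument takes the place of computations with explicit
\(3\)-cocycles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A modular category \(\C\) assigns to a closed oriented 3-manifold \(M\) its
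Reshetikhin--Turaev invariant \(Z_\C(M)\), and a spherical fusion category
\(\A\) assigns to it the Turaev--Viro invariant \(|M|_\A\)
\cite{RT,TV,BW,Turaev,TVi}. Each is defined by a sum with exponentially many
terms, indexed by the colorings of a surgery link or of a triangulation. One
would like to know for which categories the sum can be evaluated quickly.

The question is about exact values, and the category is not part of the input.
We write \(\RTEVAL(\C)\) for the task of finding \(Z_\C(M)\) given a surgery
diagram of a closed connected oriented 3-manifold \(M\), and \(\TVEVAL(\A)\) for
that of finding \(|M|_\A\) given a triangulation. Answers lie in a fixed number
field, and hardness refers to polynomial-time Turing reductions.

The first results concerned particular theories. Jaeger, Vertigan, and Welsh
treated the Jones polynomial \cite{JVW}, Kirby and Melvin the \(SU(2)\) invariant
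at a fourth root of unity \cite{KM}, Kuperberg and Samperton the invariants of
finite simple groups \cite{KS}, and Delaney, Maria, and Samperton those of
Tambara--Yamagami categories \cite{DMS}. Bridges and Samperton then conjectured
that every category gives a problem which is either in \(\FP\) or \(\shP\)-hard
\cite{BS}. Galindo proved the conjecture and located the boundary
\cite[Theorems~1.1 and~1.2]{Galindo}. His two theorems, which we reprove here,
hold over any algebraically closed field of characteristic zero.

\begin{theorem}[Galindo]
\label{thm:rt}
Fix a modular category \(\C\). The problem \(\RTEVAL(\C)\) belongs to \(\FP\)
when \(\C\) is pointed, and it is \(\shP\)-hard otherwise.
\end{theorem}

The second theorem involves the \emph{trivializable pointed} categories. These
are the categories \(\Vect_\Lambda^\omega\) with \(\Lambda\) abelian for which
the antisymmetrization of \(\omega\) is trivial; see
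Subsection~\ref{subsec:center}.

\begin{theorem}[Galindo]
\label{thm:tv}
Fix a spherical fusion category \(\A\). The problem \(\TVEVAL(\A)\) belongs to
\(\FP\) when \(\A\) is trivializable pointed, equivalently when its center
\(\Z(\A)\) is pointed, and it is \(\shP\)-hard otherwise.
\end{theorem}

We keep the central idea of \cite{Galindo}, which is to realize as a 3-manifold
invariant a graph partition function with edge weights \(S_{ij}/(d_id_j)\). The
proof changes in three places.

The main change is the source of hardness. Galindo appeals to the
Cai--Govorov dichotomy for complex-weighted homomorphisms on graphs of bounded
degree \cite{CG}. We use only Valiant's theorem on perfect matchings. From a
graph \(G\) with \(2n\) vertices we build a partition function, and by
interpolation we insert into it the \(n\)-th power of a sum over the edges of
\(G\). When this power is expanded, orthogonality of \(S\) kills every choice of
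\(n\) edges that misses a vertex. The perfect matchings remain. All that is
needed from non-pointedness is one simple object with \(d_i^2\neq1\).

The second change is topological. In \cite{Galindo} a graph manifold is
evaluated by TQFT gluing and the genus-one Verlinde formula, and it is then
identified with a plumbing in order to obtain a surgery diagram. This is done for
anomaly-free categories, and the general case is recovered from
\(\Z(\C)\simeq\C\boxtimes\C^{\mathrm{rev}}\). We write down a link and evaluate
it with one skein identity. The calculation is valid for every modular category,
and the surgered manifold never has to be identified.

The third change concerns the polynomial-time case of Theorem~\ref{thm:tv}, where
one must show that the summand of the state sum is a quadratic function. Galindo
puts \(\omega\) in a normal form and computes with integer lifts and carries. We
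observe that the third difference of \(\omega\) is detected on 3-tori, where it
equals the antisymmetrization of \(\omega\). The polynomial-time case of
Theorem~\ref{thm:rt} was already short, and we follow \cite{Galindo} there,
adding a proof of the Gauss-sum algorithm quoted in that paper.

Several of the tools are borrowed. The link evaluation is a variant of the
plumbing formulas in \cite[Chapter~X]{Turaev} and \cite{Galindo}, and it rests on
the familiar encirclement identity \cite{Lickorish,BK}. Interpolation is a
standard method in counting complexity \cite{DG}. For versions that respect the
multiplicative relations among the weights, or pass to real powers and
logarithms, see \cite{CCL,CM,CT}. Forcing an exact cover by a count of nonzero
entries is the device of Berlekamp, McEliece, and van Tilborg \cite{BMT}. The
third difference is a cross-effect in the sense of Eilenberg and Mac Lane
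\cite{EM}. The splitting of quadratic functions goes back to Wall \cite{Wall},
and it is made algorithmic in \cite{BJ,DMS}.

Section~\ref{sec:prelim} collects the standard facts that we need.
Section~\ref{sec:graphs} contains the reduction from perfect matchings, and
Section~\ref{sec:links} turns graphs into links. Theorems~\ref{thm:rt}
and~\ref{thm:tv} are proved in Sections~\ref{sec:rt} and~\ref{sec:tv}.

\section{Categories, invariants, and the computational model}
\label{sec:prelim}

The ground field \(k\) is algebraically closed of characteristic zero. Our
terminology is that of \cite{EGNO,Turaev}. In particular, a fusion category is
\emph{pointed} when all its simple objects are invertible.

\subsection{The computational model}

The finitely many constants attached to a category are algebraic, and we place
them in a number field \(K\subset k\). We also fix an embedding
\(K\subset\mathbb C\). Elements of \(K\) are encoded by their rational
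coordinates in a fixed basis. Passing to a fixed finite extension of \(K\)
affects neither membership in \(\FP\) nor hardness, so we enlarge \(K\) when it
is convenient.

Let \(\PM(G)\) be the number of perfect matchings of a finite simple graph \(G\).
Valiant proved that \(\PM\) is \(\shP\)-hard to compute under polynomial-time
Turing reductions, even for bipartite graphs \cite{Valiant}.

\subsection{Modular data}

Let \(\C\) be modular, with simple objects \(V_i\), \(i\in I\), where
\(V_0=\mathbf 1\) and \(V_{i^*}\cong V_i^*\). Let \(S_{ij}\) be the value of the
\(0\)-framed positive Hopf link colored by \(V_i\) and \(V_j\). The dimensions
\(d_i=S_{0i}=d_{i^*}\) are nonzero, and we put
\[
w_i=d_i^2,\qquad W=\Dim(\C)=\sum_{i\in I}w_i .
\]
The matrix \(S\) is invertible and satisfies
\begin{equation}
\label{eq:S}
S_{ij}=S_{ji},\qquad S_{i^*j}=S_{ij^*},\qquad
\sum_{j\in I}S_{ij}S_{jl}=W\delta_{l,i^*}.
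\end{equation}
Moreover, for every \(j\) the map \(\chi_j\colon[V_i]\mapsto S_{ij}/d_j\) is a
character of the Grothendieck ring. See \cite[Sections~8.13--8.14]{EGNO}.

The column \((S_{lj})_{l\in I}\) is an eigenvector of the fusion matrices of
\(V_i\) and \(V_i^*\), with eigenvalues \(\chi_j(V_i)\) and \(\chi_j(V_i^*)\).
These two real matrices are transposes of each other, so the eigenvalues are
complex conjugates. Taking first \(j=0\) and then any \(j\), we obtain
\begin{equation}
\label{eq:real}
d_i\in\mathbb R,\qquad w_i>0,\qquad \overline{S_{ij}}=S_{i^*j}.
\end{equation}

\begin{lemma}
\label{lem:dims}
If \(w_i=1\) for all \(i\in I\), then \(\C\) is pointed.
\end{lemma}

\begin{proof}
By \eqref{eq:S}, the character \(\chi_j\) takes the value \(W/w_j=|I|\) on
\(\sum_i[V_i\otimes V_i^*]\). Since \(S\) is invertible, the \(\chi_j\) separate
the elements of the Grothendieck ring. Hence
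\(\sum_i[V_i\otimes V_i^*]=|I|\,[\mathbf 1]\). Each of the \(|I|\) summands
contains \(\mathbf 1\), so each equals \([\mathbf 1]\).
\end{proof}

\subsection{The two invariants}

Let \(L\subset S^3\) be a framed link, and let \(M_L\) be the result of surgery
on \(L\). We write \(\langle L\rangle\) for the evaluation of \(L\) with all
components colored by \(\Omega=\sum_i d_iV_i\). Then
\begin{equation}
\label{eq:rt}
Z_\C(M_L)=D^{-b_0-1}\,\Delta_+^{-b_+}\,\Delta_-^{-b_-}\,\langle L\rangle .
\end{equation}
Here \(D\) is a fixed square root of \(W\), the \(\theta_i\) are the twists,
\(\Delta_\pm=\sum_i\theta_i^{\pm1}w_i\neq0\), and \(b_+,b_-,b_0\) count the
positive, negative, and zero eigenvalues of the linking matrix
\cite[Chapter~II]{Turaev}. These counts can be found in polynomial time. Thus,
given a diagram of \(L\), either of \(Z_\C(M_L)\) and \(\langle L\rangle\) yields
the other in polynomial time.

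If \(\A\) is a spherical fusion category, then \(\Z(\A)\) is modular, and with
the choice \(D=\Dim(\A)\) one has
\begin{equation}
\label{eq:tvrt}
|M|_\A=Z_{\Z(\A)}(M)
\end{equation}
for all closed connected oriented \(M\) \cite[Theorems~5.4 and~17.1]{TVi}.
Triangulations are taken to be simplicial. This costs nothing, as two barycentric
subdivisions make a generalized triangulation simplicial.

\section{Graph partition functions and perfect matchings}
\label{sec:graphs}

\subsection{The partition function}

For a modular category \(\C\), set
\[
A(i,j)=\frac{S_{ij}}{d_id_j},\qquad p_i=\frac{w_i}{W}.
\]
The matrix \(A\) is symmetric and invertible, and \(A(i,0)=1\). By
\eqref{eq:real}, \(p\) is a probability distribution on \(I\). Color the vertices
of a finite simple graph \(\Gamma\) independently at random according to \(p\),
call the coloring \(\sigma\), and define
\[
P_\C(\Gamma)=\Ex\Bigl[\,\prod_{uv\in E(\Gamma)}A(\sigma_u,\sigma_v)\Bigr].
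\]
The last identity in \eqref{eq:S} and its special case \(l=0\) tell us how to
average over a vertex of degree two or one:
\begin{equation}
\label{eq:avg}
\sum_jp_j\,A(i,j)A(j,l)=\frac{\delta_{l,i^*}}{w_i},
\qquad
\sum_jp_j\,A(i,j)=\delta_{i,0}.
\end{equation}
So a leaf attached to a vertex forces the color of that vertex to be \(0\). Now
attach to a vertex of color \(i\) a \emph{square}, by which we mean a \(4\)-cycle
whose other three vertices are new. Averaging over the two new neighbors, and then
over the opposite vertex, shows that the square contributes the factor
\begin{equation}
\label{eq:square}
\sum_lp_l\Bigl(\frac{\delta_{l,i^*}}{w_i}\Bigr)^2=\frac1{Ww_i}.
\end{equation}

\subsection{An integer-valued logarithm}

Suppose that \(\C\) is not pointed. By Lemma~\ref{lem:dims}, the \(w_i\) generate
a nontrivial subgroup \(U\) of \(\mathbb R_{>0}\). Being finitely generated and
torsion-free, \(U\) admits a nonzero homomorphism \(\nu\colon U\to\mathbb Z\). We
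fix one, and put
\[
\nu_j=\nu(w_j^{-1}),\qquad h(i)=\sum_jp_j\,\nu_j\,A(i,j).
\]

\begin{lemma}
\label{lem:kappa}
For every even \(n\geq2\), the number
\(\kappa_n=\sum_{a\neq0}p_a\bigl(h(a)/w_a\bigr)^n\) is positive.
\end{lemma}

\begin{proof}
We have \(\overline{A(i,j)}=A(i,j^*)\) and \(p_{j^*}\nu_{j^*}=p_j\nu_j\), so
\(h\) is real. It remains to find \(a\neq0\) with \(h(a)\neq0\). If there were
none, the second identity in \eqref{eq:avg} would place the vector
\(\bigl(p_j(\nu_j-h(0))\bigr)_j\) in the kernel of \(A\). All the \(\nu_j\) would
then be equal. Since \(\nu_0=0\), this contradicts \(\nu\neq0\).
\end{proof}

\subsection{The reduction}

\begin{theorem}
\label{thm:hard}
If \(\C\) is not pointed, then computing \(P_\C(\Gamma)\) for connected simple
graphs \(\Gamma\) with at least one edge is \(\shP\)-hard.
\end{theorem}

\begin{proof}
We compute \(\PM(G)\) for a simple graph \(G=(V,E)\). We may assume that
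\(|V|=2n\) with \(n\geq2\) even. Indeed, \(\PM(G)=0\) if \(|V|\) is odd, and
adding a disjoint edge does not change \(\PM(G)\).

\smallskip
\noindent\emph{The queries.}
Let \(\Gamma_0\) have one vertex \(a\), a vertex \(x_v\) for each \(v\in V\), and
two vertices \(y_e,z_e\) for each \(e\in E\). Its edges are
\[
ax_v\quad(v\in V),\qquad x_vy_e\quad(v\in e\in E),\qquad y_ez_e\quad(e\in E).
\]
Form \(\Gamma_m\) by attaching \(m\) squares to every \(z_e\), and form
\(\Gamma_m^+\) from \(\Gamma_m\) by attaching a leaf to \(a\); see
Figure~\ref{fig:gadget}. All these graphs are connected and simple.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,dot/.style={circle,fill,inner sep=1.6pt}]
\node[dot,label=left:{$a$}] (a) at (0,0) {};
\node[dot,label=above:{$x_u$}] (xu) at (1.4,0.6) {};
\node[dot,label=below:{$x_v$}] (xv) at (1.4,-0.6) {};
\node[dot,label=above:{$y_e$}] (y) at (2.8,0) {};
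\node[dot,label=above:{$z_e$}] (z) at (4.2,0) {};
\node[dot] (s1) at (4.9,0.45) {};
\node[dot] (s2) at (5.6,0) {};
\node[dot] (s3) at (4.9,-0.45) {};
\draw (a)--(xu)--(y)--(xv)--(a);
\draw (y)--(z)--(s1)--(s2)--(s3)--(z);
\end{tikzpicture}
\caption{The part of \(\Gamma_1\) that comes from an edge \(e=uv\) of \(G\).}
\label{fig:gadget}
\end{figure}

We denote the random color of a vertex of \(\Gamma_0\) by the name of that
vertex, and set
\[
F=(1-\delta_{a,0})\prod_{v\in V}A(a,x_v)
\prod_{e\in E}\Bigl(A(y_e,z_e)\prod_{v\in e}A(x_v,y_e)\Bigr),
\qquad
\lambda=\prod_{e\in E}w_{z_e}^{-1}.
\]
By \eqref{eq:avg} and \eqref{eq:square},
\begin{equation}
\label{eq:moments}
\Ex[F\lambda^m]=W^{m|E|}\bigl(P_\C(\Gamma_m)-P_\C(\Gamma_m^+)\bigr)
\qquad(m\geq0).
\end{equation}

\smallskip
\noindent\emph{Interpolation.}
The value of \(\lambda\) is determined by the number of \(z_e\) of each color. So
the set \(X\subset U\) of possible values has at most \((|E|+1)^{|I|}\) elements,
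each of polynomial bit size. We can list them, together with their images under
\(\nu\), in polynomial time. Lagrange interpolation then produces \(f\in K[T]\)
of degree less than \(|X|\) with \(f(\xi)=\nu(\xi)^n\) for all \(\xi\in X\). By
\eqref{eq:moments} for \(0\leq m<|X|\), polynomially many queries of polynomial
size give us the number
\[
R=\Ex[Ff(\lambda)]
=\Ex\Bigl[F\Bigl(\sum_{e\in E}\nu_{z_e}\Bigr)^n\Bigr]
=\sum_{(e_1,\dots,e_n)\in E^n}\Ex\bigl[F\,\nu_{z_{e_1}}\cdots\nu_{z_{e_n}}\bigr].
\]

\smallskip
\noindent\emph{Evaluation of \(R\).}
Consider the term of one tuple \((e_1,\dots,e_n)\). If an edge \(e\) is absent
from the tuple, then \(z_e\) occurs only in \(A(y_e,z_e)\), and averaging over
\(z_e\) forces \(y_e=0\). Such an edge therefore contributes \(p_0=1/W\), and its
factors \(A(x_v,y_e)\) become \(1\). If some vertex \(v\) lies on none of
\(e_1,\dots,e_n\), then \(x_v\) is left only in \(A(a,x_v)\). Averaging over
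\(x_v\) forces \(a=0\), and the term vanishes.

Now \(n\) edges cover \(2n\) vertices exactly when they form a perfect matching.
Suppose that they do, fix \(a\neq0\), and let \(e=uv\) be one of them. By
\eqref{eq:avg}, the averages over \(x_u\) and \(x_v\) each give
\(\delta_{y_e,a^*}/w_a\), and the average over \(z_e\) gives \(h(y_e)\). The
average over \(y_e\) is then
\[
\frac{p_{a^*}\,h(a^*)}{w_a^2}=\frac1W\cdot\frac{h(a^*)}{w_{a^*}} .
\]
Multiplying over all edges and averaging over \(a\), we find that the term equals
\(W^{-|E|}\kappa_n\). Each perfect matching arises from \(n!\) tuples, so
\[
R=n!\,W^{-|E|}\,\kappa_n\cdot\PM(G).
\]
The coefficient of \(\PM(G)\) is computable in polynomial time, and it is nonzero
by Lemma~\ref{lem:kappa}.
\end{proof}

\section{The link family and its RT invariant}
\label{sec:links}

\subsection{The construction}

Let \(\Gamma\) be a connected simple graph with at least one edge. We draw a
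diagram in three steps.

\begin{enumerate}
\item In a lower row, draw disjoint circles \(U_v\), one for each vertex. In an
upper row, draw disjoint positive Hopf links, one for each edge, each made of two
overlapping circles. Orient all circles counterclockwise. The two circles of the
edge \(uv\) are assigned to \(u\) and \(v\), one to each.

\item Join \(U_v\) to each Hopf circle assigned to \(v\) by a thin, straight,
untwisted band running between the rows. Order the feet of the bands on \(U_v\)
so that these bands do not cross each other. Where two bands from different
vertices cross, let one pass entirely over the other. The band sum turns \(U_v\)
and its \(\deg(v)\) Hopf circles into a single oriented component \(K_v\).

\item Put a small \emph{belt} around each band, that is, a circle which passes
over both sides of the band and returns under both.
\end{enumerate}

Let \(L_\Gamma\) consist of the \(K_v\) and the belts, all with framing \(0\). No
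component crosses itself, so this is the blackboard framing. The diagram is
connected, has \(O(|E(\Gamma)|^2)\) crossings, and can be produced in polynomial
time.

\subsection{The RT formula}

\begin{proposition}
\label{prop:link}
For every modular category \(\C\),
\[
\langle L_\Gamma\rangle=W^{|V(\Gamma)|+2|E(\Gamma)|}\,P_\C(\Gamma).
\]
\end{proposition}

\begin{proof}
We first recall the encirclement identity. A \(0\)-framed circle colored by
\(\Omega\), placed around a strand colored by \(V_j\), acts as the scalar
\(\sum_ld_lS_{lj}/d_j=W\delta_{j,0}\). By naturality and semisimplicity, around
any object it acts as \(W\) times the projection onto the \(\mathbf 1\)-isotypic
summand. For \(V_i\otimes V_i^*\) this projection is \(d_i^{-1}\) times a cap
followed by a cup. Thus
\begin{equation}
\label{eq:belt}
\begin{tikzpicture}[baseline=20pt,thick,
  over/.style={preaction={draw=white,-,line width=4pt}}]
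\draw (0.85,0.8) arc (0:180:0.6 and 0.2);
\draw[over,->] (0,0) node[below]{$i$} -- (0,1.6);
\draw[over,<-] (0.5,0) node[below]{$i$} -- (0.5,1.6);
\draw[over] (-0.35,0.8) arc (180:360:0.6 and 0.2) node[right]{$\Omega$};
\end{tikzpicture}
\;=\;\frac{W}{d_i}\quad
\begin{tikzpicture}[baseline=20pt,thick]
\draw[->] (0,0) node[below]{$i$} -- (0,0.35) arc (180:0:0.25) -- (0.5,0);
\draw[->] (0.5,1.6) node[above]{$i$} -- (0.5,1.25) arc (0:-180:0.25) -- (0,1.6);
\end{tikzpicture}
\end{equation}

Expand the color \(\Omega\) on each \(K_v\), and consider the term in which
\(K_v\) has color \(\sigma_v\). Its coefficient is \(\prod_vd_{\sigma_v}\). The
two sides of a band have the same color and opposite orientations. So
\eqref{eq:belt} removes the belt and cuts the band, at the cost of a factor
\(W/d_{\sigma_v}\) for a band at \(v\). Once all bands are cut, their halves
retract by second Reidemeister moves. What is left is the split link of step~(1),
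whose value is \(\prod_vd_{\sigma_v}\prod_{uv}S_{\sigma_u\sigma_v}\). Therefore
\[
\langle L_\Gamma\rangle
=\sum_\sigma\prod_vw_{\sigma_v}\Bigl(\frac W{d_{\sigma_v}}\Bigr)^{\deg(v)}
\prod_{uv}S_{\sigma_u\sigma_v}
=W^{2|E(\Gamma)|}\sum_\sigma\prod_vw_{\sigma_v}\prod_{uv}A(\sigma_u,\sigma_v).
\]
Substituting \(w_i=Wp_i\) finishes the proof.
\end{proof}

\section{The Reshetikhin--Turaev dichotomy}
\label{sec:rt}

\subsection{Quadratic Gauss sums}

Let \(H\) be a finite abelian group. We call a function \(Q\colon H\to K^\times\)
\emph{quadratic} if
\[
b_Q(x,y)=\frac{Q(x+y)}{Q(x)Q(y)}
\]
is multiplicative in each variable. We do not ask that \(Q(-x)=Q(x)\), or that
\(b_Q\) be non-degenerate. Characters are quadratic, and so are products of
quadratic functions.

\begin{lemma}
\label{lem:gauss}
Fix a finite abelian group \(\Lambda\). Given generators \(g_1,\dots,g_r\) of a
subgroup \(H\subset\Lambda^N\), and a quadratic function \(Q\) on \(H\) that can
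be evaluated in polynomial time, one can compute the average of \(Q\) over \(H\)
in polynomial time.
\end{lemma}

\begin{proof}
Suppose that \(H=H'+H''\) with \(b_Q(H',H'')=1\). Addition
\(H'\times H''\to H\) is a surjective homomorphism, and
\(Q(x'+x'')=Q(x')Q(x'')\). Hence the average over \(H\) is the product of the
averages over \(H'\) and \(H''\). This applies to the primary components of
\(H\), which are generated by fixed multiples of the \(g_s\). So we may assume
that \(H\) is an \(\ell\)-group for a prime \(\ell\).

We now find such a decomposition in which \(H'\) has at most two generators and
\(H''\) has fewer than \(r\). If \(b_Q\) is trivial, split off \(g_1\). Otherwise
the values \(b_Q(g_s,g_t)\) generate a cyclic group \(\langle\eta\rangle\) of
order \(\ell^q>1\). Write \(b_Q(g_s,g_t)=\eta^{\beta_{st}}\). The symmetric
matrix \(\beta\) over \(\mathbb Z/\ell^q\) has a unit entry. Take \(J=\{s\}\) if
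some \(\beta_{ss}\) is a unit, and otherwise take \(J=\{s,t\}\) with
\(\beta_{st}\) a unit. In both cases the \(J\times J\) submatrix of \(\beta\) is
invertible. Let \(H'\) be generated by the \(g_s\) with \(s\in J\). For each
\(u\notin J\) we can then solve for \(g'_u\in H'\) with \(b_Q(g_u-g'_u,H')=1\).
Let \(H''\) be generated by the elements \(g_u-g_u'\).

Since \(|H'|\leq|\Lambda|^2\), the average over \(H'\) is found by enumeration,
and we continue with \(H''\). There are at most \(r\) rounds, each using
\(O(r^2)\) values of \(Q\).
\end{proof}

\subsection{Pointed modular categories}

Let \(\C\) be pointed. Then \(I\) is an abelian group, which we write additively,
and \(d_x=\pm1\). The double braiding on \(V_x\otimes V_y\) is the scalar
\(b(x,y)=\theta_{x+y}/(\theta_x\theta_y)\). By the hexagon axioms \(b\) is a
bicharacter, and \(\theta_{-x}=\theta_x\) gives \(b(x,x)=\theta_x^2\). In
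particular, the twists are roots of unity. The next formula is well known; see
\cite{Deloup} and \cite[Section~7]{Galindo}.

\begin{proposition}
\label{prop:pointed}
If \(L\) has \(N\) components and linking matrix \(B\), then
\[
\langle L\rangle=\sum_{x\in I^N}Q_B(x),
\qquad
Q_B(x)=\prod_r\theta_{x_r}^{B_{rr}}\prod_{r<s}b(x_r,x_s)^{B_{rs}},
\]
and \(Q_B\) is quadratic.
\end{proposition}

\begin{proof}
We claim that \(L\), colored by \(x\), has the value \(Q_B(x)\prod_rd_{x_r}\).
This holds for framed unlinks. Changing a negative crossing between components
\(r\) and \(s\) to a positive one multiplies the value by \(b(x_r,x_s)\). It
raises \(B_{rs}\) by \(1\) if \(r\neq s\), and \(B_{rr}\) by \(2\) if \(r=s\), so
it multiplies \(Q_B(x)\) by the same scalar. Crossing changes turn any link into
an unlink, which proves the claim. The coefficients of \(\Omega\) cancel the
signs \(d_{x_r}\). Finally, each factor of \(Q_B\) is quadratic.
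\end{proof}

\subsection{Proof of Theorem~\ref{thm:rt}}

If \(\C\) is pointed, Proposition~\ref{prop:pointed} and Lemma~\ref{lem:gauss}
compute \(\langle L\rangle\) in polynomial time, and \eqref{eq:rt} gives
\(Z_\C(M_L)\). If \(\C\) is not pointed, then by \eqref{eq:rt} and
Proposition~\ref{prop:link} one query to \(\RTEVAL(\C)\), on \(L_\Gamma\),
determines \(P_\C(\Gamma)\). Theorem~\ref{thm:hard} shows that \(\RTEVAL(\C)\) is
\(\shP\)-hard. \qed

\section{The Turaev--Viro dichotomy}
\label{sec:tv}

\subsection{Categories with pointed center}
\label{subsec:center}

Let \(\Lambda\) be a finite abelian group and \(\omega\) a normalized
\(3\)-cocycle on \(\Lambda\) with values in \(k^\times\). The antisymmetrization
\[
\psi_\omega(x_1,x_2,x_3)
=\prod_{\pi\in S_3}\omega(x_{\pi(1)},x_{\pi(2)},x_{\pi(3)})^{\sgn(\pi)}
\]
depends only on the cohomology class of \(\omega\) \cite{Breen}. A spherical
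fusion category \(\A\) is \emph{trivializable pointed} if it is tensor equivalent
to some \(\Vect_\Lambda^\omega\) with \(\Lambda\) abelian and \(\psi_\omega=1\).

As noted in \cite{Galindo}, this happens exactly when \(\Z(\A)\) is pointed. We
recall the reason. Every simple object of \(\A\) is a summand of the image of a
simple object of \(\Z(\A)\) \cite[Section~7.13]{EGNO}. If \(\Z(\A)\) is pointed,
the simple objects of \(\A\) are therefore invertible and commute with one
another, so \(\A\simeq\Vect_\Lambda^\omega\) with \(\Lambda\) abelian. For such a
category, \cite[Theorem~3.2]{AG} states that the center is pointed if and only if
\(\psi_\omega=1\).

\subsection{The state sum of a pointed category}

Let \(\A=\Vect_\Lambda^\omega\), with any spherical structure. The dimensions
form a character \(d\colon\Lambda\to\{\pm1\}\). We choose the representative
\(\omega\) so that its values are roots of unity, and adjoin these to \(K\).

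Let \(t\) be a triangulation of \(M\) with ordered vertex set \(V(t)\), and let
\(Z^1(t;\Lambda)\) be its group of simplicial \(1\)-cocycles. For a simplex
\([v_0<\dots<v_q]\) and a cocycle \(c\), abbreviate \(c(v_iv_j)\) to \(c_{ij}\).
Let \(\varepsilon(\tau)=\pm1\) record whether the vertex order on a tetrahedron
\(\tau\) agrees with the orientation of \(M\). The state sum of \cite{BW} becomes
\begin{equation}
\label{eq:statesum}
|M|_\A=|\Lambda|^{-|V(t)|}\sum_{c\in Z^1(t;\Lambda)}\chi(c)\,\Phi(c),
\end{equation}
where
\[
\Phi(c)=\prod_{\tau}\omega(c_{01},c_{12},c_{23})^{\varepsilon(\tau)},
\qquad
\chi(c)=\prod_{q=1}^3\ \prod_{[v_0<\dots<v_q]}d(c_{0q}).
\]
To see this, note that the space \(\Hom(V_{c_{02}},V_{c_{01}}\otimes V_{c_{12}})\)
of a triangle vanishes unless \(c_{02}=c_{01}+c_{12}\), in which case the
canonical isomorphism spans it. The dual basis vector for the trace pairing is
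\(d(c_{02})^{-1}=d(c_{02})\) times the inverse isomorphism. On these isomorphisms
a tetrahedron evaluates to the trace of
\(\omega(c_{01},c_{12},c_{23})^{\varepsilon(\tau)}\) acting on \(V_{c_{03}}\),
and an edge has weight \(d(c_{01})\). For \(d=1\) this is the Dijkgraaf--Witten
sum; compare \cite[Appendix~H]{TVi}. Some conventions replace \(\omega\) by
\(\omega^{-1}\) in \(\Phi\), which makes no difference below.

\subsection{The summand is quadratic}

\begin{lemma}
\label{lem:quadratic}
If \(\psi_\omega=1\), then \(\Phi\) is a quadratic function on
\(Z^1(t;\Lambda)\).
\end{lemma}

\begin{proof}
We work in the normalized bar complex. A \(1\)-cocycle \(c\) on \(t\), with
values in any abelian group, carries the fundamental cycle of \(M\) to the bar
\(3\)-cycle \([c]=\sum_\tau\varepsilon(\tau)[c_{01}|c_{12}|c_{23}]\). In this
notation \(\Phi(c)=\omega([c])\).

For \(J\subset\{1,2,3\}\), let \(s_J\colon\Lambda^3\to\Lambda\) add the
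coordinates indexed by \(J\). Consider the \(3\)-cocycle
\[
\Xi=\prod_{J\subset\{1,2,3\}}(s_J^*\omega)^{(-1)^{3-|J|}}
\]
on \(\Lambda^3\). Three elements \(c,c',c''\) of \(Z^1(t;\Lambda)\) form one
\(\Lambda^3\)-valued cocycle, and the value of \(\Xi\) on the associated cycle is
\[
\frac{\Phi(c+c'+c'')\,\Phi(c)\,\Phi(c')\,\Phi(c'')}
{\Phi(c+c')\,\Phi(c+c'')\,\Phi(c'+c'')}
=\frac{b_\Phi(c+c',c'')}{b_\Phi(c,c'')\,b_\Phi(c',c'')}.
\]
As \(b_\Phi\) is symmetric, it suffices to prove that \(\Xi\) equals \(1\) on
every \(3\)-cycle of \(\Lambda^3\).

By the Eilenberg--Zilber theorem \cite[Chapter~VIII, Section~8]{MacLane}, such a
cycle is homologous to an integer combination of shuffle products of three bar
symbols, one from each factor \(\Lambda\), whose degrees add up to \(3\). We
check that \(\Xi\) equals \(1\) on each of these products.

If the \(j\)-th symbol has degree \(0\), the product is a chain in the subgroup
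where the \(j\)-th coordinate vanishes. On that subgroup \(\Xi\) is identically
\(1\), because the factors for \(J\) and \(J\cup\{j\}\) cancel whenever
\(j\notin J\). Otherwise the symbols are \([x],[y],[z]\), and their product is
\[
\sum_{\pi\in S_3}\sgn(\pi)\,[g_{\pi(1)}|g_{\pi(2)}|g_{\pi(3)}],
\]
with \(g_1=(x,0,0)\), \(g_2=(0,y,0)\), and \(g_3=(0,0,z)\). For
\(J\neq\{1,2,3\}\) the map \(s_J\) kills some \(g_j\), so \(s_J^*\omega\)
contributes \(1\) because \(\omega\) is normalized. The remaining factor
contributes \(\psi_\omega(x,y,z)=1\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tv}}

Let \(\A\) be trivializable pointed. The group \(Z^1(t;\Lambda)\) is the kernel
of the integer coboundary matrix acting on \(\Lambda\)-valued edge labelings.
Smith normal form gives its order and a set of generators in polynomial time
\cite{KB}. The function \(\chi\) is a character, so \(\chi\Phi\) is quadratic by
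Lemma~\ref{lem:quadratic}. It can be evaluated in polynomial time from its
definition. Lemma~\ref{lem:gauss} and \eqref{eq:statesum} now show that
\(\TVEVAL(\A)\in\FP\).

If \(\A\) is not trivializable pointed, then \(\C=\Z(\A)\) is a non-pointed
modular category. We use the following case of \cite[Lemma~2.1]{Cha}: surgery on
a blackboard-framed connected diagram with \(c\geq1\) crossings and no kinks
gives a manifold that can be triangulated with at most \(96c\) tetrahedra. The
proof there assembles the triangulation from standard pieces along the diagram,
and it runs in polynomial time. Our diagram of \(L_\Gamma\) qualifies, since it
is connected and no component crosses itself. By \eqref{eq:tvrt}, one query to
\(\TVEVAL(\A)\) returns \(Z_\C(M_{L_\Gamma})\). This determines \(P_\C(\Gamma)\),
by \eqref{eq:rt} and Proposition~\ref{prop:link}. Hence \(\TVEVAL(\A)\) is
\(\shP\)-hard by Theorem~\ref{thm:hard}. \qed

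\begin{remark}
Galindo also remarks that his reductions need only manifolds built from graphs of
bounded degree. That refinement is not part of Theorems~\ref{thm:rt}
and~\ref{thm:tv}, and we do not recover it, since the degrees of \(a\) and
\(z_e\) in \(\Gamma_m\) grow with the input.
\end{remark}

\end{document}
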